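\documentclass[preprint,nofootinbib,amsmath,prd,aps,tightenlines,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\nn}{\nonumber}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\zb}{\bar z}
\newcommand{\Tn}{T_Fn_f}

\begin{document}

\title{\bf Jet-radius resummation beyond leading logarithms\\
for exclusive $VH$ production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a joint resummation of jet-veto and jet-radius logarithms for $pp\to VH+0$ jets.
The veto logarithms can now be resummed to N$^3$LL accuracy, but only the leading logarithms
of the radius $R$ are known to all orders. We show that at small $R$ the radius enters the
beam and soft functions only through a quark and a gluon jet function, which obey a known
non-linear evolution equation, and we compute analytically the two-loop coefficient that
connects them to the rapidity anomalous dimension. This resums the next-to-leading logarithms
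of $R$ in that anomalous dimension and the leading ones in the beam and soft functions.
All terms $\alpha_s^n\log^j(Q/p_T^{veto})\log^kR$ with $j+k\ge n-1$ in the logarithm of the
cross section are thereby determined, one order more than before. We match the result to
N$^3$LL, test it to all orders at large $n_f$, and give new three- and four-loop coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Associated production of a Higgs boson and a vector boson $V=W,Z$ gives direct access to the
Higgs couplings to gauge bosons and bottom quarks. The signal is cleanest when both bosons are
boosted and additional jets are vetoed~\cite{BDRS}. A veto at $p_T^{veto}\sim25$~GeV lies far
below the $VH$ invariant mass $Q$, so the cross section contains large logarithms
$L=\log(Q/p_T^{veto})$. Jet clustering adds powers of $\lambda=\log(1/R^2)$, and for the common
choice $R=0.4$ the two logarithms are of similar size.

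The resummation of $L$ through next-to-next-to-leading logarithmic (NNLL) order was developed in
Refs.~\cite{BSZ,BN,TWZ,BNR,STWZ} and applied to $VH$ production in Refs.~\cite{Shao,LiLiu}.
Li and Liu~\cite{LiLiu} reached ${\rm NNLL}'_p+{\rm NNLO}$ accuracy in the boosted region, where
the partial prime stands for including the $\alpha_s^2\lambda$ terms of the beam functions.
The full two-loop soft and beam functions followed~\cite{Soft2,Beam2} and were used for
approximate N$^3$LL predictions~\cite{MCFM}. Abreu {\it et al.} have now computed the three-loop
rapidity anomalous dimension $\gamma_\nu$ semi-numerically~\cite{Gamma3} and completed the
N$^3$LL resummation for color-singlet production~\cite{N3LL}.

Less is known about $\lambda$. When $\lambda\sim L$, the terms $\alpha_s^nL\lambda^{n-1}$ already
count as NLL~\cite{TWZ}. Their three-loop coefficient was studied in Ref.~\cite{AW}, and the whole
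tower was resummed in Refs.~\cite{DDSS,Banfi15}. The next tower has not been resummed, so in this
joint counting the existing predictions are complete only at NLL. The subleading $\log R$ terms
of $\gamma_\nu$ turn out to be sizable at three loops, and Ref.~\cite{N3LL} names their
resummation as an open task.

In this paper we carry out that resummation. We determine the two towers
\begin{equation}\label{towers}
\alpha_s^n\,L\,\lambda^{n-2}\qquad\text{and}\qquad\alpha_s^n\,\lambda^{n-1}
\end{equation}
for all $n$. The first lies beyond N$^3$LL for $n\ge4$. The second does so for $n\ge3$, and it
extends the $\log R$ terms of Ref.~\cite{LiLiu} to all orders. Together they complete NNLL accuracy
in the joint counting. The results are analytic, and we present no numerical cross sections.

We build on several earlier ideas. Generating functionals for small-$R$ jets were used in
Ref.~\cite{DDSS}. Leading-jet functions, their one-loop corrections and their leading-order
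non-linear evolution appear in Refs.~\cite{SW,NRS}. The two-loop non-linear kernels were computed
for track functions in Ref.~\cite{Track}, and a related formulation is given in Ref.~\cite{vB1}.
That the dependence of the jet scale on the parton momentum modifies small-$R$ evolution at two
loops was found for inclusive jets in Refs.~\cite{vB2,LMZ}. The new steps here are the small-$R$
factorization of the jet-veto beam and soft functions, the two-loop coefficient for $\gamma_\nu$,
and the resummation that follows.

Section~\ref{theory} derives the factorization and states the resummed result.
Section~\ref{results} tests it and extracts higher-order coefficients, and Section~\ref{concl}
concludes. The calculations are collected in the appendices.

\section{Theoretical formalism}\label{theory}

We write $p\equiv p_T^{veto}$, $a(\mu)=\alpha_s(\mu)/4\pi$ and $a=a(p)$. For a momentum fraction $z$
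we set $\zb=1-z$, $\chi=z\zb$, $z_>=\max(z,\zb)$ and $z_<=\min(z,\zb)$. Jets are defined with any
generalized-$k_T$ algorithm and are vetoed at all rapidities. We assume $pR\gg\Lambda_{\rm QCD}$.

\subsection{factorization, resummation and matching}

Our starting point is the standard leading-power factorization formula~\cite{BN,BNR,STWZ}.
Like Ref.~\cite{N3LL}, we leave aside its possible violation by Glauber exchange at high orders.
For the quark-initiated process it reads
\begin{equation}\label{xsec}
\frac{\dd^2\sigma}{\dd Q^2\dd Y}=\frac{\dd\hat\sigma_B}{\dd Q^2}\,H(Q^2,\mu=p)\,e^{L\gamma_\nu}\,
(C_{qj}\otimes f_j)(x_a,p)\,(C_{\bar ql}\otimes f_l)(x_b,p)\,,
\end{equation}
with flavor sums implied and $x_{a,b}=Qe^{\pm Y}/E_{cm}$. Cuts on $V$ and $H$ act on the Born
kinematics. The hard function is evolved from the hard scale to $\mu=p$ and does not depend on $R$.
The coefficients
\begin{equation}\label{Cdef}
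C_{qj}(z)=\sqrt{S(\mu=\nu=p)}\;{\cal I}_{qj}(z;\mu=p,\nu=Q)
\end{equation}
combine the soft function and the beam-function kernels, defined with the exponential rapidity
regulator~\cite{LNZ}. The exponent is fixed by
\begin{equation}\label{rrg}
\frac{\partial\log S}{\partial\log\nu}=-4\int_p^\mu\frac{\dd\mu'}{\mu'}\,\Gamma_{\rm cusp}+\gamma_\nu\,,
\qquad \gamma_\nu=\sum_{n\ge2}a^n\gamma_\nu^{(n)}(R)\,.
\end{equation}

For $aL\sim a\lambda\sim1$, NNLL accuracy requires the terms $a(a\lambda)^k$ and $a^2(a\lambda)^k$
of $\gamma_\nu$, and the terms $a(a\lambda)^k$ of $C_{qj}$. Only the first of these three series was
known. We denote our results for them by $\gamma_\nu^{\rm res}$ and $C^{\rm res}$, and match them to
N$^3$LL through
\begin{equation}\label{matching}
\gamma_\nu=[\gamma_\nu]_3+\gamma_\nu^{\rm res}-[\gamma_\nu^{\rm res}]_3\,,\qquad
C=[C]_2+C^{\rm res}-[C^{\rm res}]_2\,.
\end{equation}
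Here $[\,\cdot\,]_n$ is the expansion through $a^n$, and $[\gamma_\nu]_3$ and $[C]_2$ are taken from
Refs.~\cite{Gamma3,Soft2,Beam2}. With Eq.~(\ref{matching}), the cross section keeps N$^3$LL accuracy
at finite $R$ and also contains both towers of Eq.~(\ref{towers}). The added terms start at
$\alpha_s^3$, so the matching to NNLO is unchanged.

\subsection{factorization of the $\log(R)$ dependence}

Let $X$ stand for $S$ or ${\cal I}_{qj}$. We define a functional $X[u]$ by replacing the jet veto with
the weight $\prod_nu_{i_n}(k_n)$. The product runs over the final-state partons, with flavors $i_n$ and
transverse momenta of magnitude $k_n$. The functions $u_g$ and $u_q=u_{\bar q}$ tend to one at small
$k$ and to zero at large $k$. Since $X[u]$ involves no jet algorithm, it is independent of $R$.
We now show that
\begin{equation}\label{refact}
X(p,R)=X[J]+{\cal O}(R^2)\,,
\end{equation}
where $J_i(k)$ is the probability that the collinear fragmentation of a parton $i$ with transverse
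momentum $k$ gives no jet above $p$. The power corrections may carry logarithms.

We expand in $R$ by regions. The final state then consists of clusters of angular size
${\cal O}(R)$, separated by distances of order one. There are three points to establish.

First, the measurement factorizes. Two pseudojets with $\Delta R_{ij}>R$ have
$d_{ij}>\min(d_{iB},d_{jB})$ and are never merged. The distances within a cluster do not involve
any other parton. Each cluster is therefore reconstructed as if it were alone, and the veto is a
product over clusters. Partons that fall within $R$ of each other without a collinear enhancement
cost a factor $R^2$ of phase space.

Second, the matrix element factorizes. Each cluster arises from one parent parton through a
final-state splitting amplitude, which is universal to all orders~\cite{Collinear}. The rapidity
regulator depends only on the total momentum of the cluster. At leading power the measurement is
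invariant under rotations of the cluster about its axis, so spin correlations average out. It is
also invariant under boosts along the beam. The integral over a cluster thus depends only on the
flavor and transverse momentum of the parent. This integral is the bare $J_i(k)$, and it is the same
in the soft and beam functions.

Third, no softer mode is needed. Radiation with transverse momentum $\delta\,p$, $\delta\ll1$, changes
the outcome of the veto only if some jet lies within $\delta\,p$ of the threshold. Otherwise it cancels
against virtual corrections. Because $k$ is integrated against a smooth spectrum, this window has
weight $\delta\log^m\delta$. The threshold and non-global logarithms of $J_i(k)$ at $k=p$ are
therefore integrable and generate no further powers of $\log R$. Summing over the parent partons
gives Eq.~(\ref{refact}).

The bare $X[u]$ has final-state collinear poles, which cancel against the poles of the bare $J_i$.
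We subtract both in the $\overline{\rm MS}$ scheme. The counterterms follow from the splitting
amplitudes alone and hold for any $u$. They can be read off from the special case
$u_i(k)=\int\dd y\,T_i(y)\,e^{-\tau ky}$, in which the weight measures the transverse energy of tracks
and $T_i$ is a track function. In this variable the track-function evolution equation, Eqs.~(2.3)--(2.5)
of the first paper in Ref.~\cite{Track}, turns from convolutions into products. Hence
\begin{align}
\frac{\dd J_i(k,\mu)}{\dd\log\mu^2}&=a(\mu)K_{0,i}[J](k)+a^2(\mu)K_{1,i}[J](k)+\dots\,,\label{rge}\\
K_{n,i}[u](k)&=\sum_{m=1}^{n+2}\sum_{\{i_l\}}\int\dd^mz\;\delta\Big(1-\sum_lz_l\Big)
K^{(n)}_{i\to i_1\dots i_m}(z_1,\dots,z_m)\prod_{l=1}^mu_{i_l}(z_lk)\,.\nn
\end{align}
The two-loop QCD kernels $K^{(1)}$, including the $1\to3$ terms, are given explicitly in Sec.~5.3 of
that paper. At one loop,
\begin{equation}\label{K0}
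K_{0,i}[u](k)=2\sum_{bc}\int_0^1\dd z\,P_{bc}(z)\,\big[u_b(zk)u_c(\zb k)-u_i(k)\big]\,,
\end{equation}
where $bc=gg,q\bar q$ for $i=g$ and $bc=qg$ for $i=q$. The splitting functions in $4-2\epsilon$
dimensions, $P_{bc}+\epsilon P^\epsilon_{bc}$, are listed in Appendix~\ref{input}. Note that $J_i$
depends on $k$ through both $k/p$ and $kR/\mu$, and that the kernels rescale both arguments.
This is how the effect found in Refs.~\cite{vB2,LMZ} enters.

\subsection{resummation of the $\log(R)$ dependent contributions}

The jet functions contain no $\log R$ at $\mu_J\sim pR$. With $\theta_p(k)\equiv\theta(p-k)$ they are
\begin{align}
J_i(k,\mu_J)&=\theta_p(k)+a(\mu_J)\,j_i[\theta_p](k)+{\cal O}(a^2)\,,\label{jet}\\
j_i[u](k)&=2\sum_{bc}\int_0^1\dd z\Big[P_{bc}\log\frac{\mu_J^2}{(\chi kR)^2}+P^\epsilon_{bc}\Big]
\big[u_b(zk)u_c(\zb k)-u_i(k)\big]\,.\nn
\end{align}
We evolve them with Eq.~(\ref{rge}) to $\mu=p$, where $X[u]$ can be computed at fixed order.

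Applying Eq.~(\ref{refact}) to Eq.~(\ref{rrg}) gives our first main result,
\begin{equation}\label{main}
\gamma_\nu^{\rm res}=16C_F\big(a\,G_0[J]+a^2G_1[J]\big)\,,\qquad J=J(k,\mu=p)\,.
\end{equation}
The coefficients, derived in Appendix~\ref{softapp}, are
\begin{align}
G_0[u]&=\int_0^\infty\frac{\dd k}{k}\,\big[u_g(k)-\theta_p(k)\big]\,,\label{G0}\\
G_1[u]&=e_1+\int_0^\infty\frac{\dd k}{k}\,\bigg\{\Big(\frac{\Gamma_1}{4}-\beta_0\log\frac{k^2}{p^2}\Big)
\big[u_g(k)-\theta_p(k)\big]\nn\\
&\hspace{22ex}+\sum_{bc=gg,q\bar q}\int_0^1\dd z\;w_{bc}\,\big[u_b(zk)u_c(\zb k)-u_g(k)\big]\bigg\}\,.
\label{G1}
\end{align}
In terms of $v=2z-1$, $\ell=\log4\chi$ and $\xi=\log(z/\zb)$,
\begin{align}
w_{q\bar q}&=2P_{q\bar q}\log\frac{4\chi k^2}{p^2}
+\Tn\Big[\frac{2\ell}{v^2}+12\chi+4\chi\,\frac{\ell+v^2}{v^4}\Big]\,,\nn\\
w_{gg}&=2P_{gg}\log\frac{4\chi k^2}{p^2}
-C_A\Big[\frac{4\ell}{v^2}+4\chi+2\chi\,\frac{\ell+v^2}{v^4}
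+\frac1\chi\Big(4\log2+\frac{1+v^2}{v}\,\xi\Big)\Big]\,,\nn\\
e_1&=C_A\Big[\Big(\pi^2+\frac{64}{9}\Big)\log2-\zeta_3-\frac{11\pi^2}{36}-\frac{95}{27}\Big]
+\Tn\Big[\frac{16}{27}+\frac{\pi^2}{9}-\frac{20}{9}\log2\Big]\,.\label{w}
\end{align}
Both weights are regular at $v=0$. The bracket in Eq.~(\ref{G1}) regulates the poles of $w_{gg}$ at
$z=0,1$.

The evolution can be solved in operator form. For a functional $F[u]$, define
\begin{equation}\label{Ddef}
D_nF=\sum_i\int\dd k\;K_{n,i}[u](k)\,\frac{\delta F}{\delta u_i(k)}\,,
\end{equation}
and let $D_J$ be the same operator built from $j_i$. Each of them splits one parton in all possible
ways. With $t=\int_{\mu_J^2}^{p^2}a(\mu)\,\dd\log\mu^2$, Appendix~\ref{running} gives
\begin{align}
\frac{\gamma_\nu^{\rm res}}{16C_F}=\bigg\{a\,e^{tD_0}G_0+a^2\Big[&e^{tD_0}G_1
+e^{\beta_0t}D_J\,e^{tD_0}G_0\nn\\
&+\int_0^t\dd t'\,e^{\beta_0t'}e^{(t-t')D_0}D_1\,e^{t'D_0}G_0\Big]\bigg\}_{u=\theta_p}\,,
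\label{solution}
\end{align}
up to terms $a^3(a\lambda)^k$. The first term is the leading tower of Ref.~\cite{DDSS}. The square
bracket is the complete next-to-leading correction.

For $C_{qj}$ the leading-logarithmic jet functions suffice. They have the form
$J_i(k,p)=\langle\theta(p-\zeta k)\rangle_i$, where $\zeta$ is the largest momentum fraction in the
cascade generated by $K_0$ over the interval $t$~\cite{DDSS}. Inserting them into the one-loop
functionals (Appendix~\ref{beamapp}) gives our second main result,
\begin{align}
C_{qq}^{\rm res}&=\delta(1-z)+aC_F\Big[2\zb-4\langle\log\zeta\rangle_g\,p_{qq}(z)
-\Big(\frac{\pi^2}{6}+4\langle\log^2\zeta\rangle_g\Big)\delta(1-z)\Big]\,,\nn\\
C_{qg}^{\rm res}&=4aT_F\big[z\zb-\langle\log\zeta\rangle_q\,p_{qg}(z)\big]\,.\label{Cres}
\end{align}
The corrections, and all other flavor channels, are of order $a^2(a\lambda)^k$.

The jet algorithm enters Eqs.~(\ref{solution}) and (\ref{Cres}) only through the clustering of two
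partons. Both towers are therefore the same for the $k_T$, Cambridge/Aachen and anti-$k_T$
algorithms. In particular, the algorithm dependence of $\gamma_\nu^{(3)}$ found in Ref.~\cite{Gamma3}
must stay finite as $R\to0$. The color of the incoming partons enters Eq.~(\ref{main}) only through
its prefactor, so it holds for gluon fusion with $16C_F\to16C_A$.

\section{Analytic results}\label{results}

We first test the formulae against independent calculations, and then turn to the new coefficients.

Expanding Eq.~(\ref{Cres}) with the moments in Appendix~\ref{running} gives the two-loop terms
\begin{align}
{\cal I}^{(2)}_{qq}&\supset\frac{C_F}{9}\Big[(131-12\pi^2-132\log2)\,C_A+2(24\log2-23)\,\Tn\Big]
p_{qq}\log R^2\,,\nn\\
{\cal I}^{(2)}_{qg}&\supset4C_FT_F\Big(3-\frac{\pi^2}{3}-3\log2\Big)p_{qg}\log R^2\,,\qquad
S^{(2)}\supset16C_F\,c_{g2}\log R^2\,.
\end{align}
The soft term agrees with Ref.~\cite{STWZ}. The $qg$ kernel and the $n_f$ part of the $qq$ kernel agree
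with Ref.~\cite{LiLiu}. The $C_A$ part printed there is twice ours. Our ratio of the $C_A$ and $n_f$
parts equals that in the known $\gamma_\nu^{(2)}$~\cite{Soft2}, as it must, because the pole of this
kernel at $z=1$ is the rapidity divergence. At three loops we obtain
$\gamma_\nu^{(3)}\supset128\,C_F\times8.38\,\log^2R$ for $n_f=5$, in agreement with
Refs.~\cite{Banfi15,MCFM}.

The coefficient $G_1$ can be tested on a different observable. For $u_i=e^{-\tau k}$, $S[u]$ is the soft
function for transverse energy. At $\tau p=e^{-\gamma_E}$, Eq.~(\ref{G1}) predicts its two-loop anomaly
coefficient,
\begin{equation}
d_2=-8C_F\Big(e_1-\frac{\pi^2}{6}\beta_0\Big)=15.98\,C_FC_A-18.74\,C_F\Tn\,.
\end{equation}
Both numbers agree with the numerical calculation of Ref.~\cite{BRT}. Since we obtain $e_1$ from
jet-veto input and the angular integrals behind $w_{bc}$, this checks those integrals in both color
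structures.

The resummation itself can be tested to all orders at leading power in $n_f$, where
$\beta_0\to b=-\frac43\Tn$. In this limit $\gamma_\nu$ comes from a single gluon dressed with quark
bubbles~\cite{NS}, and it depends on $R$ only when a bubble is cut. The derivative with respect to
$\lambda$ sets the separation of the pair to $R$, where its squared mass is $\chi k^2R^2$. Resolving
the pair lets the range $p<k<p/z_>$ pass the veto. Summing the bubbles on both sides of the cut gives,
without any use of Eq.~(\ref{rge}),
\begin{equation}\label{bubble}
\frac{\dd\gamma_\nu}{\dd\lambda}=32C_F\int_0^1\dd z\,P_{q\bar q}\int_p^{p/z_>}\frac{\dd k}{k}\,
\frac{a^2}{\big[1+ba\big(\log\frac{\chi k^2R^2}{p^2}-\frac53\big)\big]^2+\pi^2b^2a^2}\,.
\end{equation}
Re-expanded in $a_J=a(pR)$, this is
\begin{equation}\label{bubbleNLL}
\frac{\dd\gamma_\nu}{\dd\lambda}=32C_F\Tn\,a_J^2
\Big[\kappa_1+2b\,a_J\Big(\kappa_2+\frac53\kappa_1\Big)+{\cal O}(a_J^2)\Big]\,,
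\end{equation}
with the constants $\kappa_n$ of Appendix~\ref{input}.

Now take the same limit of Eq.~(\ref{main}), with $\mu_J=pR$. Quarks do not split, so $J_q=\theta_p$.
Eq.~(\ref{w}) gives $\int\dd z\,w_{q\bar q}=\Tn[\frac43\log(k^2/p^2)-\frac{20}{9}]$, which cancels the
$\Gamma_1$ and $\beta_0$ terms multiplying $u_g$ in $G_1$. All $R$ dependence is then in
$g(\mu)=a(\mu)G_0[J(\mu)]$, evaluated at $\mu=p$. The only two-loop kernel is the $n_f^2$ part of the
time-like splitting function~\cite{FP},
$K^{(1)}_{g\to q\bar q}=4b\Tn[1+(\frac23+\log\chi)(1-2\chi)]$, whose integral over $z$ vanishes.
Eqs.~(\ref{rge}) and (\ref{jet}) become
\begin{align}
\frac{\dd g}{\dd\log\mu^2}&=-\int_0^1\dd z\,
\big[2a^2(\mu)P_{q\bar q}+a^3(\mu)K^{(1)}_{g\to q\bar q}\big]\log z_>\,,\nn\\
g(pR)&=2a_J^2\int_0^1\dd z\,\big[P_{q\bar q}\,(2\log\chi-\log z_>)-P^\epsilon_{q\bar q}\big]\log z_>\,.
\end{align}
Using $\dd a_J/\dd\lambda=b\,a_J^2$, the three terms combine into
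\begin{equation}
\frac{\dd g(p)}{\dd\lambda}=-2a_J^2\int_0^1\dd z\,P_{q\bar q}\,\log z_>
\Big[1-2b\,a_J\Big(\log z_<-\frac53\Big)\Big]\,.
\end{equation}
Multiplied by $16C_F$, this is Eq.~(\ref{bubbleNLL}). The two calculations thus agree on the leading and
next-to-leading logarithms at every loop order.

We turn to the new terms. For arbitrary color factors and $\mu_J=pR$, Eq.~(\ref{solution}) expands to
\begin{align}
\frac{\gamma_\nu^{(3)}}{16C_F}&=\frac{\lambda^2}{2}D_0(D_0+\beta_0)G_0
+\lambda\big[D_0G_1+D_1G_0+D_J(D_0+\beta_0)G_0\big]+{\cal O}(\lambda^0)\,,\label{three}\\
\frac{\gamma_\nu^{(4)}}{16C_F}&=\frac{\lambda^3}{6}D_0(D_0+\beta_0)(D_0+2\beta_0)G_0
+\frac{\lambda^2}{2}\Big[D_0(D_0+\beta_0)G_1\nn\\
&\quad+D_J(D_0+\beta_0)(D_0+2\beta_0)G_0\nn\\
&\quad+(D_0D_1+D_1D_0+2\beta_0D_1+\beta_1D_0)G_0\Big]+{\cal O}(\lambda)\,,\label{four}
\end{align}
evaluated at $u=\theta_p$. Every product of weights then collapses to $\theta(p-\zeta k)$, with $\zeta$
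the largest momentum fraction, and the $k$ integral gives a power of $\log\zeta$. An $n$-loop
coefficient is therefore a finite integral of known functions over at most $n-1$ momentum fractions.

For the highest power of $n_f$ these integrals can be done in closed form:
\begin{align}
\gamma_\nu^{(3)}&\supset-\frac{256}{3}C_F(\Tn)^2
\Big[\frac{\kappa_1}{2}\lambda^2+\Big(\frac53\kappa_1+\kappa_2\Big)\lambda\Big]\,,\nn\\
\gamma_\nu^{(4)}&\supset\frac{512}{9}C_F(\Tn)^3\Big\{\kappa_1\lambda^3+(5\kappa_1+3\kappa_2)\lambda^2
+\Big[\Big(\frac{25}{3}-\pi^2\Big)\kappa_1+10\kappa_2+\kappa_3\Big]\lambda\Big\}\,.\label{nf}
\end{align}
The four-loop single logarithm comes from Eq.~(\ref{bubble}), and it completes the $\log R$ dependence of
this color structure. The curly bracket equals $0.177\lambda^3+1.539\lambda^2+2.91\lambda$. At $R=0.4$ the
next-to-leading term is almost five times the leading one, so the leading tower is a poor guide here.
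The third term is as large as the second, which shows that varying $\mu_J$ remains necessary in
applications.

Finally, Eq.~(\ref{Cres}) gives the leading $R$ dependence of the three-loop beam and soft functions,
with all color structures included. For $n_f=5$,
\begin{equation}\label{C3}
C^{(3)}_{qq}=C_F\lambda^2\big[67.1\,p_{qq}(z)-202.0\,\delta(1-z)\big]+{\cal O}(\lambda)\,,\qquad
C^{(3)}_{qg}=60.1\,T_F\lambda^2\,p_{qg}(z)+{\cal O}(\lambda)\,.
\end{equation}
For $R=0.4$ and $\alpha_s(p)=0.148$, the $\delta(1-z)$ terms of the two beams change the cross section
by $-0.3\%$. Their two-loop counterpart gives $-0.7\%$.

\section{Conclusions}\label{concl}

We have factorized the jet-radius dependence of the $VH+0$ jet cross section and resummed it one order
beyond previous work. Eqs.~(\ref{main}) and (\ref{Cres}), matched through Eq.~(\ref{matching}), retain
the full N$^3$LL prediction. They also fix every term $\alpha_s^nL^j\lambda^k$ with $j+k\ge n-1$ in the
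logarithm of the cross section, at leading power in $R$ and $p_T^{veto}/Q$. They apply to any
quark-initiated color-singlet process, and the result for $\gamma_\nu$ also covers gluon fusion.

The integrals over the two-loop kernels have been evaluated here only at leading power in $n_f$.
Their numerical evaluation for the other color structures, and a comparison of Eq.~(\ref{three}) with
the data of Ref.~\cite{Gamma3}, remain to be done. We therefore make no claim about the size of the
resulting scale uncertainty. Jet rapidity cuts and hadronization are not included.

\appendix

\section{Fixed-order matrix elements}

\subsection{Jet Function}

A splitting with relative transverse momentum $q$ has $\Delta R=q/(\chi k)$. For $q<\chi kR$ the pair
forms one jet and receives the weight $u_i(k)$ of its parent. We add and subtract this weight for
$q>\chi kR$. The unrestricted integral and the virtual correction are scaleless, and the one-loop term
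that remains is
\begin{equation}
\frac{2e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\sum_{bc}\int_0^1\dd z\,(P_{bc}+\epsilon P^\epsilon_{bc})
\int_{(\chi kR)^2}^\infty\frac{\dd q^2}{q^2}\Big(\frac{\mu_J^2}{q^2}\Big)^{\epsilon}
\big[u_bu_c-u_i\big]=\frac{K_{0,i}[u]}{\epsilon}+j_i[u]+{\cal O}(\epsilon)\,.
\end{equation}
The pole is the one required by Eq.~(\ref{rge}). Setting $u=\theta_p$ gives Eq.~(\ref{jet}), which is the
cumulant of the one-loop leading-jet function of Ref.~\cite{SW}.

\subsection{Soft Function}\label{softapp}

We need $\partial\log S[u]/\partial\log\nu=16C_F(aG_0+a^2G_1+\dots)$ at $\mu=p$. Single gluons are emitted
with density $8aC_F\,\dd y\,\dd k/k$, and the regulated rapidity integral gives $2\log\nu$ plus
$\nu$-independent terms. Together with $G_0[\theta_p]=0$, which follows from Eq.~(\ref{rrg}), this gives
Eq.~(\ref{G0}).

To find $G_1$ we use an auxiliary observable. We cluster the partons with a radius $r\ll1$, count a merged
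pair as a gluon, and weight each jet by $u_i(k)$. Call the corresponding two-loop coefficient $G_1^r[u]$.
Eq.~(\ref{refact}) applies to this observable with $J\to u+a\,j[u]$, so
\begin{equation}\label{convert}
G_1[u]=\lim_{r\to0}\Big\{G_1^r[u]-\int\frac{\dd k}{k}\,j_g[u](k)\Big|_{R=r,\;\mu_J=p}\Big\}\,.
\end{equation}

By non-abelian exponentiation~\cite{NAE}, independent emissions drop out of $\log S$ up to
${\cal O}(r^2)$. Consider a correlated pair with transverse momenta $zk$ and $\zb k$, separated by $\eta$ in
rapidity and $\phi$ in azimuth. The double-soft matrix elements~\cite{CG} give it the density
\begin{equation}
8a^2C_F\,\dd y\,\frac{\dd k}{k}\,\frac{\dd z}{\chi}\,\frac{\dd\eta\,\dd\phi}{2\pi}\,W_{bc}\,.
\end{equation}
With $c=\cosh\xi=1/(2\chi)-1$, $M=\cosh\eta+c$ and $\Delta=\cosh\eta-\cos\phi$,
\begin{align}
W_{q\bar q}&=\Tn\Big[\frac{1}{M\Delta}-\frac{\sinh^2\eta}{M^2\Delta^2}\Big]\,,\nn\\
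W_{gg}&=C_A\Big[\frac{c+\cos\phi}{\Delta}-\frac{c}{M}-\frac{c^2+1}{M\Delta}
+\frac{\sinh^2\eta}{2M^2\Delta^2}\Big]\,,
\end{align}
where $W_{gg}$ includes the symmetry factor. Let $\langle\,\cdot\,\rangle_r$ denote
$\int\dd\eta\,\dd\phi/2\pi$ over $\eta^2+\phi^2>r^2$. Adding and subtracting $u_g(k)$ for resolved pairs,
we obtain
\begin{equation}\label{Gr}
G_1^r[u]=E[u_g]+\sum_{bc}\int\frac{\dd k}{k}\int_0^1\frac{\dd z}{\chi}\,\langle W_{bc}\rangle_r
\big[u_b(zk)u_c(\zb k)-u_g(k)\big]\,.
\end{equation}
The second term is finite in four dimensions. The first contains all virtual corrections and
counterterms. It is independent of $r$ and linear in $u_g$ up to a constant.

For the angular integrals we replace the excluded disc by the strip $|\eta|<r/2$. Write
$(\eta,\phi)=\rho(\cos\vartheta,\sin\vartheta)$. For an integrand that behaves as $f(\vartheta)/\rho^2$ near
the origin, the disc result minus the strip result tends to
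$-\int\frac{\dd\vartheta}{2\pi}f\log|2\cos\vartheta|$. This is $0$ for $f=1$ and $-\frac14$ for
$f=\cos^2\vartheta$. Outside the strip, the azimuthal averages of $1/\Delta$, $\cos\phi/\Delta$ and
$1/\Delta^2$ are $1/\sinh|\eta|$, $\coth|\eta|-1$ and $\cosh\eta/\sinh^3|\eta|$. The $\eta$ integrals are
then elementary. With $L_r=\log[4/(\chi r^2)]$ and $r\to0$,
\begin{gather}
\Big\langle\frac1\Delta\Big\rangle_r=\log\frac{16}{r^2}\,,\qquad
\Big\langle\frac{\cos\phi}{\Delta}\Big\rangle_r=\log\frac1{r^2}\,,\qquad
\Big\langle\frac cM\Big\rangle_r=\frac{1+v^2}{v}\,\xi\,,\nn\\
\Big\langle\frac1{M\Delta}\Big\rangle_r=\frac{\log(16/r^2)}{1+c}-\frac{2}{c^2-1}\log\frac{1+c}{2}
=2\chi\Big[L_r+\frac{\ell}{v^2}\Big]\,,\nn\\
\Big\langle\frac{\sinh^2\eta}{M^2\Delta^2}\Big\rangle_r
=\frac{\partial}{\partial c}\Big\langle\frac{c}{M\Delta}\Big\rangle_r-4\chi^2
=4\chi^2\Big[L_r-2-\frac{\ell+v^2}{v^4}\Big]\,.
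\end{gather}
In the last line, $-4\chi^2$ is the disc correction for $f=16\chi^2\cos^2\vartheta$. It follows that
$\langle W_{bc}\rangle_r/\chi=2P_{bc}L_r+h_{bc}$, with
\begin{align}
h_{q\bar q}&=\Tn\Big[\frac{2\ell}{v^2}+8\chi+4\chi\,\frac{\ell+v^2}{v^4}\Big]\,,\nn\\
h_{gg}&=-C_A\Big[\frac{4\ell}{v^2}+4\chi+2\chi\,\frac{\ell+v^2}{v^4}
+\frac1\chi\Big(4\log2+\frac{1+v^2}{v}\,\xi\Big)\Big]\,.
\end{align}
The dependence on $r$ cancels in Eq.~(\ref{convert}) and leaves
$w_{bc}=2P_{bc}\log(4\chi k^2/p^2)+h_{bc}-2P^\epsilon_{bc}$, as in Eq.~(\ref{w}).

It remains to fix $E$. For $u_q=u_g=\theta_{p'}$ the auxiliary observable is an ordinary jet veto at the
scale $p'$, and Eq.~(\ref{rrg}) gives
\begin{equation}
G_1^r[\theta_{p'}]=\frac{\gamma_\nu^{(2)}(r)}{16C_F}
+\int_p^{p'}\frac{\dd k}{k}\Big(\frac{\Gamma_1}{4}-\beta_0\log\frac{k^2}{p^2}\Big)\,.
\end{equation}
Any weight is a superposition of steps, $u(k)=-\int\dd p'\,u'(p')\,\theta_{p'}(k)$, whose coefficients
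integrate to one. Comparison with Eq.~(\ref{Gr}) thus shows that $E$ is the first line of Eq.~(\ref{G1}),
with
\begin{equation}\label{e1}
e_1=\frac{\gamma_\nu^{(2)}(r)}{16C_F}+\sum_{bc}\int_0^1\dd z\,(2P_{bc}L_r+h_{bc})\log z_>\,.
\end{equation}
The $\log r$ terms cancel by Eq.~(\ref{gamma2}), so we drop them and write
$2P_{bc}L_r+h_{bc}$ as $\Tn F_q$ and $C_AF_g$. One integration by parts suffices for $F_q$. For gluons we
use $F_g+\frac12F_q=-4\log z/\zb-4\log\zb/z-4\xi/v+3\ell(1-1/v^2)-12\log2$. The results are
\begin{align}
\int_0^1\dd z\,F_q\log z_>&=\frac83\log^22+\frac43\log2+\frac{\pi^2}{3}-\frac{169}{27}\,,\nn\\
\int_0^1\dd z\,\Big(F_g+\frac{F_q}{2}\Big)\log z_>&=12-\frac{13}{2}\zeta_3+\pi^2\log2
-6\log^22-\frac{3\pi^2}{4}\,.
\end{align}
Inserting them and Eq.~(\ref{gamma2}) into Eq.~(\ref{e1}) gives the value of $e_1$ in Eq.~(\ref{w}).

\subsection{Beam Function}\label{beamapp}

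For a veto scale $p'$ and $L_\mu=\log(\mu/p')$, the one-loop coefficients are~\cite{LiLiu,Soft2}
\begin{gather}
{\cal I}^{(1)}_{qq}=2C_F\Big[4L_\mu\log\frac\nu Q\,\delta(1-z)-2L_\mu\,p_{qq}+\zb\Big]\,,\qquad
{\cal I}^{(1)}_{qg}=4T_F\big[z\zb-L_\mu\,p_{qg}\big]\,,\nn\\
S^{(1)}=C_F\Big[8L_\mu\Big(L_\mu-2\log\frac{\nu}{p'}\Big)-\frac{\pi^2}{3}\Big]\,.
\end{gather}
Only one parton is emitted, so these equal $X^{(1)}[\theta_{p'}]$, and $X^{(1)}[u]$ is linear in $u$ up to a
constant. The emitted parton is a quark for ${\cal I}_{qg}$ and a gluon otherwise. Since
$J_i=\langle\theta_{p/\zeta}\rangle_i$, we obtain $X^{(1)}[J]$ by setting $p'=p/\zeta$ and averaging over
$\zeta$ for that flavor. At the scales of Eq.~(\ref{Cdef}), $L_\mu=\log\zeta$ and
$S^{(1)}=-C_F(8\log^2\zeta+\pi^2/3)$. This gives Eq.~(\ref{Cres}).

\section{RG running}\label{running}

For a functional $F$, define $F_t$ by $F_t[J(\mu)]=F[J(p)]$, where $t$ is evaluated with lower limit $\mu$.
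The right-hand side does not depend on $\mu$. The chain rule and Eq.~(\ref{rge}) then give the linear
equation
\begin{equation}
\frac{\partial F_t}{\partial t}=\big[D_0+a(\mu)D_1+\dots\big]F_t\,,\qquad
a(\mu)=a\,e^{\beta_0t}\,[1+{\cal O}(a)]\,.
\end{equation}
To first order in $a$ at fixed $t$, its solution is
\begin{equation}
F_t=e^{tD_0}F+a\int_0^t\dd t'\,e^{\beta_0t'}e^{(t-t')D_0}D_1\,e^{t'D_0}F\,.
\end{equation}
At $\mu=\mu_J$, Eq.~(\ref{jet}) gives $F_t[J]=\{[1+a(\mu_J)D_J]F_t\}[\theta_p]$ to the same order.
Choosing $F=aG_0+a^2G_1$ yields Eq.~(\ref{solution}). The variable $t$ must be computed with two-loop
running,
\begin{equation}
t=\frac{1}{\beta_0}\log\frac{a(\mu_J)}{a}-\frac{\beta_1}{\beta_0^2}\big[a(\mu_J)-a\big]\,.
\end{equation}
For $\mu_J=pR$, and to the accuracy needed,
$t=a\lambda+\frac12\beta_0a^2\lambda^2+a^3(\frac13\beta_0^2\lambda^3+\frac12\beta_1\lambda^2)+\dots$,
which leads to Eqs.~(\ref{three}) and (\ref{four}).

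We expand the moments as $\langle\log^m\zeta\rangle_i=2t\,c_{im}+2t^2d_{im}+\dots$. Those with $m=1$ were
studied in Ref.~\cite{DDSS}. Let $\tilde P_{ib}(z)$ be the splitting function for the harder daughter of $i$
to have flavor $b$ and fraction $z>\frac12$. Explicitly, $\tilde P_{gg}=2P_{gg}$,
$\tilde P_{gq}=2P_{q\bar q}$, $\tilde P_{qq}(z)=P_{qg}(z)$ and $\tilde P_{qg}(z)=P_{qg}(\zb)$, and we set
$\tilde P_i=\sum_b\tilde P_{ib}$. One splitting gives $c_{im}=\int_{1/2}^1\dd z\,\tilde P_i\log^mz$, that is
\begin{align}
c_{g1}&=\frac{C_A}{72}(131-12\pi^2-132\log2)-\Tn\kappa_1\,,\qquad
c_{q1}=\frac{C_F}{6}(9-\pi^2-9\log2)\,,\nn\\
c_{g2}&=C_A\Big(\frac{\zeta_3}{2}-\frac{811}{216}+\frac{137}{36}\log2+\frac{11}{6}\log^22\Big)
+\Tn\Big(\frac{163}{108}-\frac{29}{18}\log2-\frac23\log^22\Big)\,,\nn\\
c_{q2}&=C_F\Big(\frac{\zeta_3}{2}-3+3\log2+\frac32\log^22\Big)\,.
\end{align}
A second splitting changes $\zeta$ only if it acts on the harder daughter, so
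\begin{equation}
d_{im}=\sum_b\int_{1/2}^1\dd z\,\tilde P_{ib}(z)\Big\{\int_{1/2}^1\dd y\,\tilde P_b(y)
\big[\log^m\max(zy,\zb)-\log^mz\big]-c_{im}\Big\}\,.
\end{equation}
Replacing $\max(zy,\zb)$ by $zy$ leaves products of one-dimensional integrals. The remainder is supported on
$\frac12<z<\frac23$, $\frac12<y<\zb/z$. It can be evaluated by hand, with a Taylor series in $\xi$ for the $z$
integral and a three-point Gauss rule in $\log y$. Writing the remainders as decimals,
\begin{align}
d_{g1}&=\tfrac23\Tn(c_{q1}-c_{g1})+0.2067\,C_A^2+(0.0409\,C_A+0.0501\,C_F)\Tn\,,\nn\\
d_{q1}&=C_F\big[(2\log2-\tfrac58)(c_{g1}-c_{q1})+0.1395\,C_F+0.1026\,C_A+0.0201\,\Tn\big]\,,\nn\\
d_{g2}&=\tfrac23\Tn(c_{q2}-c_{g2})+2c_{g1}^2-2\kappa_1\Tn(c_{q1}-c_{g1})\nn\\
&\quad-0.3835\,C_A^2-(0.0770\,C_A+0.0931\,C_F)\Tn\,.
\end{align}
The coefficient of $a^2\lambda^2$ in $\langle\log^m\zeta\rangle_i$ is $2d_{im}+\beta_0c_{im}$. For $n_f=5$ it
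equals $-16.76$, $-15.03$ and $50.50$ for $im=g1$, $q1$ and $g2$, which gives Eq.~(\ref{C3}).

\section{Input ingredients}\label{input}

The final-state splitting functions, with symmetry factors and flavor sums included, are
\begin{align}
P_{gg}&=C_A\frac{(1-\chi)^2}{\chi}\,,&P_{q\bar q}&=\Tn(1-2\chi)\,,&P_{qg}&=C_F\frac{1+z^2}{\zb}\,,\nn\\
P^\epsilon_{gg}&=0\,,&P^\epsilon_{q\bar q}&=-2\Tn\chi\,,&P^\epsilon_{qg}&=-C_F\zb\,.
\end{align}
The initial-state ones are $p_{qq}=(1+z^2)/(1-z)_+$ and $p_{qg}=z^2+\zb^2$. With
$\Gamma_{\rm cusp}=C_F(4a+\Gamma_1a^2+\dots)$ and $\dd a/\dd\log\mu^2=-\beta_0a^2-\beta_1a^3-\dots$,
\begin{gather}
\Gamma_1=4C_A\Big(\frac{67}{9}-\frac{\pi^2}{3}\Big)-\frac{80}{9}\Tn\,,\nn\\
\beta_0=\frac{11}{3}C_A-\frac43\Tn\,,\qquad
\beta_1=\frac{34}{3}C_A^2-\Big(\frac{20}{3}C_A+4C_F\Big)\Tn\,.
\end{gather}
Up to ${\cal O}(R^2)$, the known two-loop rapidity anomalous dimension is~\cite{BNR,Soft2}
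\begin{align}
\frac{\gamma_\nu^{(2)}(R)}{16C_F}=-2c_{g1}\lambda
&+C_A\Big(\frac{11}{2}\zeta_3-\frac{1007}{54}+\frac{11\pi^2}{18}+\frac{70}{9}\log2
+\frac{22}{3}\log^22\Big)\nn\\
&+\Tn\Big(\frac{185}{27}-\frac{2\pi^2}{9}-\frac{32}{9}\log2-\frac83\log^22\Big)\,.\label{gamma2}
\end{align}
The constants of the large-$n_f$ limit are
\begin{align}
\kappa_1&=-\int_0^1\dd z\,(1-2\chi)\log z_>=\frac{23}{36}-\frac23\log2\,,\nn\\
\kappa_2&=\int_0^1\dd z\,(1-2\chi)\log z_>\log z_<=\frac{71}{54}-\frac{\pi^2}{9}\,,\nn\\
\kappa_3&=-\int_0^1\dd z\,(1-2\chi)\log z_>\,\big(3\log^2z_<+\log^2z_>\big)
=\frac{484}{27}-\frac{13\pi^2}{18}-7\zeta_3-2\log2\,.
\end{align}

\end{document}
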